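\documentclass[12pt]{amsart}

\title[Removing sets of small dimension]{Removing sets of small Hausdorff dimension for holomorphic and $J$-holomorphic maps into hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\disc}{{\mathbb D}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sk}{\medskip\noindent}

\begin{document}
\maketitle

\centerline{\bf Introduction}

\sk
Part One contains the following form of the big Picard theorem.

\sk {\bf Proposition A.} {\em Let $X$ be a compact Kobayashi hyperbolic complex space. There is $\delta>0$ with the following property. If $\Omega\subset\cc^m$ is open and $E$ is a closed subset of $\Omega$ of Hausdorff dimension less than $2m-2+\delta$, then every holomorphic map $\Omega\setminus E\to X$ extends holomorphically to $\Omega$.}

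\sk
Part Two determines how $\delta$ degenerates when the target is a curve.

\sk {\bf Proposition B.} {\em Consider the compact hyperbolic Riemann surfaces with no closed geodesic shorter than $\ell$. Let $\delta(\ell)$ be the infimum of the Hausdorff dimensions of the closed sets $E\subset\disc$ for which some holomorphic map from $\disc\setminus E$ into one of these surfaces does not extend to $\disc$. Then}
$$
\delta(\ell)=\frac{\log 2}{2\pi^2}\,\ell+O(\ell^2)\qquad(\ell\to0).
$$

Proposition A is a case of Theorem A, which allows almost complex sources and targets. Proposition B combines Theorems B and C. Together they decide exactly which Hausdorff measures have all their closed null sets removable for all compact hyperbolic targets.

For pluripolar $E$, Proposition A was a conjecture of Noguchi, recently proved in [BH]. What is new here is that dimension alone is enough, and that it may exceed $2m-2$. The two parts share a covering lemma and a slicing argument. In both, $E$ is enclosed in well separated discs, which are then disposed of from the smallest to the largest.

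\bigskip
\begin{center}
Organization of the paper\\
- Part One -
\end{center}

\noindent 1) Results of Part One and earlier work

\noindent 2) Estimates for almost holomorphic maps

\noindent 3) Covering by islands

\noindent 4) Proof of Theorem A

\begin{center}
- Part Two -
\end{center}

\noindent 1) Results of Part Two

\noindent 2) Proof of Theorem B

\noindent 3) Proof of Theorem C and of the Corollary

\bigskip
\begin{center}
\bf Part One: Maps into compact sets without entire curves
\end{center}

\sk
{\bf 1. Results of Part One and earlier work}

\sk
Throughout, $X$ is either a reduced complex space or a manifold with a $C^\infty$ almost complex structure. The word holomorphic also stands for pseudoholomorphic. An {\em entire curve} is a nonconstant holomorphic map defined on $\cc$. We write $\hh^s$ for Hausdorff measure and $B(z,\rho)$ for an open disc in $\cc$.

\sk
{\bf Theorem A.} {\em Let $K\subset X$ be a compact set containing no entire curve. There is $\delta\in(0,1)$ with the following property. Let $M$ be a smooth almost complex manifold of real dimension $2m$, and let $E\subset M$ be closed with $\hh^{2m-2+\delta}(E)=0$. Then every holomorphic map $f\colon M\setminus E\to K$ extends to a holomorphic map $M\to K$.}

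\sk
A hyperbolic space contains no entire curve, so Proposition A follows. The hypothesis on $K$ is necessary: if $g$ is an entire curve in $K$, then $g(e^{1/z})$ does not extend to $0$.

Call a closed subset $E$ of a plane domain {\em removable for $X$} if every holomorphic map from its complement into $X$ extends across it. With the examples of Part Two we obtain:

\sk
{\bf Corollary.} {\em Let $h$ be continuous and increasing on $[0,\infty)$, with $h(0)=0$. The following are equivalent.

(i) Closed $\hh^h$-null subsets of plane domains are removable for all compact hyperbolic complex spaces.

(ii) They are removable for all compact Riemann surfaces of genus two.

(iii) $\log h(r)/\log r\to0$ as $r\to0$.}

\sk
The removal of analytic sets for compact hyperbolic targets goes back to Kwack [K]. Nishino [N] removed closed polar sets when $X$ is a compact Riemann surface of genus at least two. Suzuki [Su] did so for a class of compact quotients of bounded domains. Noguchi's conjecture, that closed pluripolar sets are removable for every compact hyperbolic manifold, is recorded in [P-S, \S2.1]. The preprint [BH], on isoperimetric inequalities in genus zero, proves it for compact hyperbolic complex spaces. This is the strongest earlier result for general targets that we know of.

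Pluripolar sets have dimension at most $2m-2$, so Theorem A contains that result. It gives more already for $m=1$ and dimension zero, since a set of dimension zero can have positive capacity. When the target is a Riemann surface, certain sets of positive capacity were treated by Shiga [Sh] and J\"arvi [J]. Cantor sets with thick separating annuli appear in this subject with Carleson [Ca].

\medskip
The inversion in Lemma 2.2 below follows Gong and Rosay [G-R, Theorem B], who remove closed polar sets for {\em continuous} $J$-holomorphic maps. They first show that the distributional gradient across $E$ is in $L^2$. They then read the equation as a linear one with a small coefficient, and invert it in two Lebesgue spaces at once. Continuity is used twice there: to compose with plurisubharmonic functions, and to make the coefficient small. We have no continuity. Instead we prove, one scale at a time, that the gradient is small in a Morrey space of exponent $3/2$. The coefficient is then small in BMO, and the inversion still works.

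Several other ideas are borrowed. Commutator estimates for Beltrami equations are due to Iwaniec [I], and the use of exponents below $2$ for removability to Iwaniec and Martin [I-M]. Lemma 2.3 is a variant of Brody's rescaling argument [Br]; see also [D]. The elimination of isolated islands in order of size is the scheme of multiscale analysis, as in [F-S].

\bigskip\noindent
{\bf Discussion and an open problem.}

\sk
{\bf Example.} Compactness cannot be replaced by hyperbolic embedding. Off the countable closed set $\{0\}\cup\{(2\pi in)^{-1}\colon n\neq0\}$, the function $e^{1/z}$ takes its values in $\cc\setminus\{0,1\}$. It has an essential singularity at $0$.

\sk
The exponent in Theorem A comes from a compactness argument and is not effective. Part Two gives an explicit one for quotients of the ball. If $K$ contains a nonconstant holomorphic disc, no exponent above $1$ is possible, since a segment is not removable for bounded functions. We do not settle the following.

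\sk
{\bf Problem A.} Does $\delta(\ell)$ tend to $1$ as $\ell\to\infty$?

\bigskip\noindent
{\bf 2. Estimates for almost holomorphic maps}

\sk
We first move to a Euclidean space, where maps can be averaged and cut off. Almost complex structures are useful for this even when $X$ is complex.

\sk
{\bf Lemma 2.1.} {\em There are a smooth almost complex structure $J$ on some $\rr^{2N}$, constant outside a compact set, and a topological embedding $\Phi\colon K\to\rr^{2N}$, such that a map $u$ from an almost complex manifold into $K$ is holomorphic if and only if $\Phi\circ u$ is smooth and $J$-holomorphic.}

\begin{proof}
Cover $K$ by finitely many open sets with closed holomorphic embeddings $\phi_i$ into balls carrying structures $J_i$. If $X$ is a complex space, $J_i$ is standard; otherwise $\phi_i$ is a chart. Let $\chi_i\geq0$ be pull-backs by $\phi_i$ of test functions, with $K\subset\bigcup\{\chi_i>0\}$. Put $\Phi_0=(\chi_i,\chi_i\phi_i)_i\colon X\to\rr^N$. Near a point $p\in K$ with $\chi_i(p)>0$ we have
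$$
\Phi_0=\Psi\circ\phi_i,\qquad \phi_i=\pi\circ\Phi_0,
$$
where $\Psi$ and $\pi$ are smooth maps defined on open subsets of Euclidean spaces; $\pi$ is a quotient of coordinates. So $\Phi_0$ embeds $K$, and $u$ is smooth if and only if $\Phi_0\circ u$ is.

Let $C_q$ be the tangent cone of $X$ at $q$. It contains the velocities of smooth curves in $X$ through $q$, and it is invariant under the complex structure $J_X$ (see [Ch, \S8]). The differential of a smooth function vanishing on $X$ vanishes on $C_q$. Hence $d\Phi_0$ is well defined and injective on $C_q$. The matrix $A(y)=d\Psi(\pi y)\,J_i(\pi y)\,d\pi(y)$, defined near $\Phi_0(p)$, satisfies
$$
A(\Phi_0(q))\,d\Phi_0(\xi)=d\Phi_0(J_X\xi),\qquad \xi\in C_q .
$$
This condition is preserved by convex combinations. A partition of unity gives a smooth compactly supported $A$ satisfying it for all $q\in K$. Set
$$
\Phi=(\Phi_0,0),\qquad J=\begin{pmatrix}A&-I\\ A^2+I&-A\end{pmatrix}.
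$$
Then $J^2=-I$. Since $A^2=-I$ on $d\Phi_0(C_q)$, we have $J\,d\Phi(\xi)=d\Phi(J_X\xi)$ on $C_q$. The lemma follows from the injectivity of $d\Phi$ on $C_q$.
\end{proof}

For the rest of Part One we take $X=(\rr^{2N},J)$, and we denote by $\hat K$ the convex hull of $K$. For a map $v$ of the variable $x+iy$ and a disc $B$ of radius $\rho$, put
$$
Lv=v_y-J(v)v_x,\qquad e(v,B)=\rho^{-1/3}\|\nabla v\|_{L^{3/2}(B)}.
$$
The quantity $e$ is invariant under dilations. We shall use the standard fact that $W^{1,4}_{loc}$ solutions of $Lv=0$ are smooth [MD-S, Appendix B.4].

\sk
{\bf Lemma 2.2.} {\em There are $\epsilon_0\in(0,1]$ and $C$, depending only on $J$, such that the following holds. Let $B_r=B(0,r)$ and $v\in W^{1,3/2}(B_2)$, and let $c$ be the mean of $v$. If $e(v,B)\leq\epsilon_0$ for all discs $B\subset B_2$, then for $q=3/2$ and $q=4$
$$
\|\nabla v\|_{L^q(B_1)}\leq C\bigl(\|v-c\|_{L^q(B_2)}+\|Lv\|_{L^q(B_2)}\bigr).
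$$
In particular, if $Lv=0$ then $v$ is smooth on $B_1$.}

\begin{proof}
Take $\chi,\tilde\chi\in C_c^\infty(B_2)$, with $\chi=1$ on $B_1$ and $\tilde\chi=1$ on the support of $\chi$. Put
$$
w=\chi(v-c),\qquad \tilde v=c+\tilde\chi(v-c),\qquad \tilde J=J\circ\tilde v .
$$
The Sobolev--Poincar\'e inequality gives $\|v-c\|_{L^6(B_2)}\leq C\epsilon_0$. By H\"older's inequality and the hypothesis, $e(\tilde v,B)\leq C\epsilon_0$ for every disc $B\subset\cc$. Since $J$ is Lipschitz, Poincar\'e's inequality yields $\|\tilde J\|_{BMO(\cc)}\leq C\epsilon_0$. Moreover
$$
w_y-\tilde Jw_x=g,\qquad g:=\chi Lv+(\chi_y-\chi_x\tilde J)(v-c).
$$

We regard this as a linear equation. Let $\mathcal R_1,\mathcal R_2$ be the Riesz transforms, and write $a=w_x$, $b=w_y$, $S=\mathcal R_1a+\mathcal R_2b$. From $\mathcal R_2a=\mathcal R_1b$ and $\mathcal R_1^2+\mathcal R_2^2=-1$ we get $(a,b)=-(\mathcal R_1S,\mathcal R_2S)$. Substituting $b=\tilde Ja+g$ and $a=-\tilde Jb+\tilde Jg$ into $S$ gives
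$$
S=[\mathcal R_2,\tilde J]a-[\mathcal R_1,\tilde J]b+\mathcal R_1(\tilde Jg)+\mathcal R_2g .
$$
Thus $\nabla w=T(\nabla w)+G$, where $T$ is the linear operator coming from the two commutators and $\|G\|_{L^q}\leq C\|g\|_{L^q}$.

By the theorem of Coifman, Rochberg and Weiss [C-R-W], the norm of $[\mathcal R_j,\tilde J]$ on $L^q$, $1<q<\infty$, is at most $C_q\|\tilde J\|_{BMO}$. Choose $\epsilon_0$ so that $T$ has norm at most $1/2$ on both $L^{3/2}$ and $L^4$. As $\nabla w\in L^{3/2}$, we have $\nabla w=\sum T^nG$. If $g\in L^4$, the series also converges in $L^4$. This gives both estimates.
\end{proof}

The absence of entire curves enters in the next lemma. Put $A_R=\{1/R<|z|<R\}$.

\sk
{\bf Lemma 2.3.} {\em Given $\vartheta\in(0,1/2]$ and $\epsilon>0$, there are $R>4$ and $\eta>0$ with the following property. Let $v\in W^{1,3/2}(A_R)$ take its values in $\hat K$, and let $Z\subset A_R$ be measurable. Assume that

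(i) $e(v,B(z,\rho))\leq\epsilon_0$ whenever $B(z,\rho)\subset A_R$ and $\rho\leq\vartheta\min(1,|z|)$;

(ii) $v\in K$ and $Lv=0$ almost everywhere off $Z$;

(iii) $|Z|+\int_Z|\nabla v|^{3/2}\leq\eta$.

\noindent Then $\|\nabla v\|_{L^{3/2}(A_4)}\leq\epsilon$.}

\begin{proof}
Suppose $v_\nu$ is a counterexample for $R=\nu$ and $\eta=1/\nu$. By (i), a subsequence converges to a map $v$ weakly in $W^{1,3/2}_{loc}(\cc^*)$ and almost everywhere. Being bounded, it also converges in every $L^q_{loc}$, $q<\infty$. By (ii) and (iii), $Lv_\nu\to0$ in $L^{3/2}_{loc}$ and $v\in K$ almost everywhere. Since $J(v_\nu)\to J(v)$ in $L^3_{loc}$, we get $Lv=0$.

Condition (i) passes to the limit, so $v$ is holomorphic on $\cc^*$ by Lemma 2.2. The map $v\circ\exp$ has its values in $K$, hence $v$ is constant. Now apply Lemma 2.2 with $q=3/2$ to $v_\nu$, on finitely many small discs covering $\ov{A_4}$. It gives $\|\nabla v_\nu\|_{L^{3/2}(A_4)}\to0$, a contradiction.
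\end{proof}

\bigskip\noindent
{\bf 3. Covering by islands}

\sk
Fix $\Lambda\geq200$ and put
$$
r_k=\Lambda^{-k},\qquad \delta=\frac{\log2}{\log\Lambda},\qquad\text{so that } r_k^\delta=2^{-k}.
$$
The following lemma is obtained by merging discs, in the manner of Cartan's lemma.

\sk
{\bf Lemma 3.1.} {\em Let $E\subset\cc$ be compact with $\hh^\delta(E)=0$, and let $k_0$ be an integer. Then $E$ is covered by finitely many discs $D_j=B(x_j,\rho_j)$, each meeting $E$, which have levels $k_j>k_0$ and radii $\rho_j\leq20r_{k_j}$, such that:

(a) if $i\neq j$ and $k_j\leq k_i$, then $\dist(x_i,D_j)\geq r_{k_i-1}/2$;

(b) if $l>k$, a closed disc of radius $r_k/2$ contains at most $2^{l-k}$ centers of level $l$.}

\sk
We call the $D_j$ {\em islands}. A higher level means a smaller island.

\begin{proof}
Give a disc of radius $r_k$ the level $k$ and the weight $2^{-k}$. Start from a finite cover of $E$ by such discs, of total weight less than $2^{-k_0}$. Suppose some disc of radius $r_k$ contains two or more members whose total weight is at least $2^{-k}$. Then replace these members by that disc. The number of members decreases and the total weight does not increase, so the process stops. Discard the members that miss $E$.

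All levels now exceed $k_0$. For $l>k$, a disc of radius $r_k$ contains at most $2^{l-k}$ members of level $l$, and at most one if $l=k+1$. This gives (b). It also shows that two centers of level $k$ are more than $r_{k-1}$ apart.

For a member with center $x_j$ and level $k$, choose $\rho_j\in[r_k,20r_k]$ so that
$$
\bigl||x_i-x_j|-\rho_j\bigr|\geq r_{k_i-1}\qquad\text{whenever }k_i>k .
$$
This is possible. Only the centers with $|x_i-x_j|\leq21r_k\leq r_{k-1}/2$ matter, and by (b) they exclude a set of radii of length at most $\sum_{l>k}2^{l-k+1}\cdot2r_{l-1}\leq16r_k$.

If $k_i>k_j$, then either $D_i\subset D_j$ or $\dist(x_i,D_j)\geq r_{k_i-1}$. Discard every $D_i$ that is contained in a disc of lower level. Finally, if $k_i=k_j=k$ and $i\neq j$, then $\dist(x_i,D_j)\geq r_{k-1}-20r_k$. This proves (a).
\end{proof}

We apply the lemma in the following local setting. Let $f$ be holomorphic on $\Omega\setminus E$, with $\Omega\subset\cc$ open and $\hh^\delta(E)=0$. As $\delta<1$, each point of $E$ is the center of a disc $U\Subset\Omega$ whose boundary misses $E$. Replace $E$ by the compact set $E\cap U$. Fix $k_*$ with $r_{k_*}\leq\dist(E,\partial U)$, and take islands with $k_0\geq k_*$. Put
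$$
F_k=(\cc\setminus U)\cup\bigcup_{k_j\leq k}\ov{D_j},\qquad d_k(z)=\dist(z,F_k).
$$
By (a) and the choice of $k_*$, every island $D_i$ of level $l$ satisfies
\begin{equation}\tag{3.1}
\dist\bigl(x_i,F_l\setminus\ov{D_i}\bigr)\geq r_{l-1}/2 .
\end{equation}
The closed islands are pairwise disjoint, and they shrink to $E$ as $k_0\to\infty$.

\bigskip\noindent
{\bf 4. Proof of Theorem A}

\sk
{\bf 4.1. Choice of constants.}

\sk
The constants are chosen in the following order.

First apply Lemma 2.3 with $\vartheta=1/2$ and $\epsilon=\epsilon_0/4$. Call the resulting constants $R_1-2$ and $\eta_1$, and put $\theta=1/(2R_1)$.

Next choose $\epsilon_1>0$ with $C_*\theta^{-1/3}\epsilon_1\leq\epsilon_0/4$. Here $C_*$ is the constant in (4.5) and (4.6) below, which depends at most on $N$. Apply Lemma 2.3 with $\vartheta=\theta/3$ and $\epsilon=\epsilon_1$, and call the resulting constants $R_2$ and $\eta_2$.

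Finally choose $\tau$ with
$$
\tau\geq24R_1R_2,\qquad 40\tau^{-1/2}\leq\min(\eta_1,\eta_2),
$$
and put $\Lambda=\tau^3$. This defines $\delta$. Between $r_k$ and $r_{k-1}$ we insert the two scales
$$
s_k=\tau r_k,\qquad t_k=\tau^2r_k .
$$

\sk
{\bf 4.2. The case $m=1$.}

\sk
We use the setting at the end of Section 3. The {\em cap} of an island $D_j$ is the closed disc $Q_j$ with center $x_j$ and radius $s_{k_j}$. We prove the following statement for all $k\geq k_*$, by descending induction.

\sk
$(P_k)$ {\em There is a locally Lipschitz map $v_k\colon\cc\setminus F_k\to\hat K$, equal to $f$ off the caps of level $>k$, such that}
\begin{equation}\tag{4.1}
e(v_k,B(z,\rho))\leq\epsilon_0\Bigl(1-\frac12\Bigl(\frac{\rho}{t_{k+1}}\Bigr)^{2/3}\Bigr)
\quad\text{if }\rho\leq\min\bigl(t_{k+1},\theta d_k(z)\bigr).
\end{equation}

The gradient of $f$ is bounded on $U\setminus\bigcup D_j$. So $(P_k)$ holds with $v_k=f$ for all large $k$. Assume $(P_k)$ with $k>k_*$. We prove $(P_{k-1})$.

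\sk
{\bf Step 1.} {\em The caps already in place cause a small error.} Let $Z$ be the union of the caps of level $>k$. Off $Z$ we have $v_k\in K$ and $Lv_k=0$.

A cap $Q_j$ of level $l>k$ has radius $s_l\leq t_{k+1}$, and $s_l\leq\theta d_k(x_j)$ by (3.1). So (4.1) gives $\int_{Q_j}|\nabla v_k|^{3/2}\leq s_l^{1/2}$. Let $B^*$ be a disc of radius at most $r_{k-1}/4$. By (b), it meets at most $2^{l-k+1}$ caps of level $l$. Since $s_l/t_{k+1}=\tau^{-1}\Lambda^{-(l-k-1)}$, we obtain for every $\rho\geq t_{k+1}$
\begin{equation}\tag{4.2}
\frac{|Z\cap B^*|}{\rho^2}+\frac1{\rho^{1/2}}\int_{Z\cap B^*}|\nabla v_k|^{3/2}
\leq(1+\pi)\sum_{l>k}2^{l-k+1}\Bigl(\frac{s_l}{\rho}\Bigr)^{1/2}\leq\frac{40}{\tau^{1/2}} .
\end{equation}
After dilation by the factor $\rho$, this is condition (iii) of Lemma 2.3, for both $\eta_1$ and $\eta_2$.

\sk
{\bf Step 2.} {\em Raising the scale.} We claim that
\begin{equation}\tag{4.3}
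e(v_k,B(z,\rho))\leq\epsilon_0/4\quad\text{if }t_{k+1}\leq\rho\leq\min\bigl(t_k,\theta d_k(z)\bigr).
\end{equation}
We prove this for $\rho\leq2^nt_{k+1}$, by induction on $n\geq1$.

The disc $B^*=B(z,R_1\rho)$ has radius at most $r_{k-1}/4$. On it $d_k\geq d_k(z)/2$, and so $\theta d_k\geq\rho/2$. By (4.1) and the induction hypothesis, $e(v_k,B)\leq\epsilon_0$ for all discs $B\subset B^*$ of radius at most $\rho/2$. Together with (4.2), this allows us to apply Lemma 2.3 to $\zeta\mapsto v_k(z+\rho(\zeta-2))$ on $A_{R_1-2}$. Since $B(2,1)\subset A_4$, we get (4.3).

In particular $e(v_k,B(z,\rho))\leq\epsilon_0$ for all $\rho\leq\min(t_k,\theta d_k(z))$.

\sk
{\bf Step 3.} {\em The map is nearly constant around each island of level $k$.} Let $x$ be the center of such an island, and let $s_k\leq\sigma\leq3t_k/\theta$. By the choice of $\tau$, the annulus $x+\sigma A_{R_2}$ lies in the set
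$$
40r_k\leq|z-x|\leq r_{k-1}/4 .
$$
There $d_k(z)\geq|z-x|/2$, by (3.1). So a disc $B(z,\rho)$ in the annulus with $\rho\leq\frac\theta3\min(\sigma,|z-x|)$ satisfies $\rho\leq\min(t_k,\theta d_k(z))$. By Steps 1 and 2, Lemma 2.3 applies to $\zeta\mapsto v_k(x+\sigma\zeta)$ on $A_{R_2}$. It gives
\begin{equation}\tag{4.4}
\|\nabla v_k\|_{L^{3/2}(x+\sigma A_4)}\leq\epsilon_1\sigma^{1/3},\qquad s_k\leq\sigma\leq3t_k/\theta .
\end{equation}

\sk
{\bf Step 4.} {\em Capping the islands of level $k$.} Fix a smooth function $\chi$ with $0\leq\chi\leq1$, equal to $0$ for $|z|\leq1/2$ and to $1$ for $|z|\geq1$. For each center $x$ of level $k$, let $c$ be the mean of $v_k$ on the annulus $V=\{s_k/2<|z-x|<s_k\}$. On the corresponding cap put
$$
v_{k-1}=c+\chi\Bigl(\frac{z-x}{s_k}\Bigr)(v_k-c).
$$
Elsewhere put $v_{k-1}=v_k$. This defines a locally Lipschitz map $\cc\setminus F_{k-1}\to\hat K$, equal to $f$ off the caps of level $\geq k$. By (3.1), a disc of radius at most $3t_k/\theta$ meets at most one cap of level $k$.

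The map $v_{k-1}$ is constant on $B(x,s_k/2)$. On $V$ we have $|\nabla v_{k-1}|\leq|\nabla v_k|+g$, where $g=Cs_k^{-1}|v_k-c|$ on $V$ and $g=0$ elsewhere. By (4.4) and the Sobolev--Poincar\'e inequality, $\|g\|_{L^6}\leq C\epsilon_1s_k^{-2/3}$. H\"older's inequality then gives, for every disc $B$ of radius $\rho$,
\begin{equation}\tag{4.5}
\rho^{-1/3}\|g\|_{L^{3/2}(B)}\leq C_*\epsilon_1\min(1,\rho/s_k)^{2/3}.
\end{equation}
Adding the contribution of $g$ to the sum of (4.4) over the scales $2^ns_k\leq\max(\sigma,s_k)$, $n\geq0$, we also get
\begin{equation}\tag{4.6}
\|\nabla v_{k-1}\|_{L^{3/2}(B(x,\sigma))}\leq C_*\epsilon_1(\sigma/3)^{1/3},\qquad0<\sigma\leq3t_k/\theta .
\end{equation}
(The left side vanishes when $\sigma\leq s_k/2$.)

Now let $B=B(z,\rho)$ with $\rho\leq\min(t_k,\theta d_{k-1}(z))$. We have to show that
\begin{equation}\tag{4.7}
e(v_{k-1},B)\leq\epsilon_0\Bigl(1-\frac12\Bigl(\frac\rho{t_k}\Bigr)^{2/3}\Bigr).
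\end{equation}
The right side is at least $\epsilon_0/2$. Let $x$ be a center of level $k$ nearest to $z$. If there is none, we are in case (iii) below, with $g=0$.

\smallskip
(i) Suppose $\rho>\theta|z-x|/2$. Then $B\subset B(x,3\rho/\theta)$, and (4.6) gives $e(v_{k-1},B)\leq C_*\epsilon_1\theta^{-1/3}\leq\epsilon_0/4$.

\smallskip
(ii) Suppose $\rho\leq\theta|z-x|/2$ and $|z-x|<s_k/4$. Then $v_{k-1}$ is constant on $B$.

\smallskip
(iii) Suppose $\rho\leq\theta|z-x|/2$ and $|z-x|\geq s_k/4$. Then $d_k(z)\geq\min(d_{k-1}(z),|z-x|/2)$, so $\rho\leq\theta d_k(z)$. If $\rho\geq t_{k+1}$, then (4.3) and (4.5) give $e(v_{k-1},B)\leq\epsilon_0/2$. If $\rho<t_{k+1}$, then (4.1), (4.5) and $t_{k+1}\leq s_k$ give
$$
e(v_{k-1},B)\leq\epsilon_0\Bigl(1-\frac14\Bigl(\frac\rho{t_{k+1}}\Bigr)^{2/3}\Bigr).
$$
This implies (4.7), because $t_k=\Lambda t_{k+1}$ and $\Lambda^{2/3}\geq2$. The induction is complete.

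\sk
{\bf Conclusion.} There are no islands of level $\leq k_*$, so $v_{k_*}$ is defined on all of $U$. It satisfies
$$
e(v_{k_*},B(z,\rho))\leq\epsilon_0\quad\text{if }\rho\leq\min\bigl(t_{k_*+1},\theta\dist(z,\partial U)\bigr).
$$
This bound does not depend on $k_0$. Let $k_0\to\infty$. The maps $v_{k_*}$ stay bounded in $W^{1,3/2}_{loc}(U)$, and on each compact subset of $U\setminus E$ they are eventually equal to $f$. Since $E$ has zero area, $f\in W^{1,3/2}_{loc}(U)$, it satisfies the same bound, and $Lf=0$ almost everywhere. By Lemma 2.2, $f$ agrees off $E$ with a smooth holomorphic map on $U$. The values of this map lie in $K$, by continuity.

\sk
{\bf 4.3. The case $m>1$.}

\sk
We use two standard facts.

First, holomorphic maps $\disc\to K$ have derivatives of every order bounded on $B(0,1/2)$, by constants independent of the map. For the gradient this is Brody's reparametrization lemma [Br], since $K$ contains no entire curve. The higher derivatives follow from elliptic estimates [MD-S, Appendix B.4].

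Second, given $p\in M$ and a complex line in $T_pM$, there is a smooth diffeomorphism $H$ from $\disc\times\{w\in\cc^{m-1}\colon|w|<1\}$ onto a neighborhood of $p=H(0,0)$, such that every $H(\cdot,w)$ is holomorphic and $H(\cdot,0)$ is tangent to the given line. See [N-W], and [Z] for this formulation.

By the Eilenberg inequality [M, Theorem 7.7], the set $\{z\colon H(z,w)\in E\}$ is $\hh^\delta$-null for almost every $w$. For such $w$, the map $f\circ H(\cdot,w)$ extends to $\disc$ by the case $m=1$, and it obeys the uniform bounds above. Write $z=x+iy$. By Fubini's theorem, the distributions $\partial_x^n(f\circ H)$ and $\partial_y^n(f\circ H)$ are bounded functions on $\{|z|<1/2\}$, for every $n$.

Do this for $m$ independent complex lines. We get a smooth frame $Y_1,\dots,Y_{2m}$ near $p$ such that all the distributions $Y_i^nf$ are bounded. The operator $\sum Y_i^{2n}$ is elliptic of order $2n$, so $f\in W^{2n,2}_{loc}$ near $p$ for every $n$. Hence $f$ agrees off $E$ with a smooth map. As $E$ is nowhere dense, this map is holomorphic and has its values in $K$. Theorem A is proved. \qed

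\sk
{\bf Remarks.} 1) Section 4.3 passes from $m=1$ to any $m$ without changing $\delta$.

2) A small closed ball in an almost complex manifold carries a strictly plurisubharmonic function, so it contains no entire curve. Thus, for smooth structures, Theorem A contains Theorem B of [G-R]. The latter requires only a $C^1$ structure.

\bigskip
\begin{center}
\bf Part Two: The exponent for quotients of the ball
\end{center}

\sk
{\bf 1. Results of Part Two}

\sk
We give the unit ball of $\cc^n$, $n\geq1$, its invariant metric of holomorphic sectional curvature $-1$. For $n=1$ its compact quotients are the compact Riemann surfaces of genus at least two.

\sk
{\bf Theorem B.} {\em There is an absolute constant $C_0$ with the following property. Let $X$ be a compact quotient of the ball by a discrete group $\Gamma$ acting freely, with no closed geodesic shorter than $\ell$. Then Theorem A holds for $K=X$ with}
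$$
\delta=\frac{\log2}{2\pi^2/\ell+C_0}.
$$

\sk
{\bf Theorem C.} {\em There is an absolute constant $C_1$ with the following property. For every small $\ell>0$ there are a compact Riemann surface $X$ of genus two with no closed geodesic shorter than $\ell$, a Cantor set $E\subset\cc$ of upper box dimension at most
$$
\frac{\log2}{2\pi^2/\ell-C_1},
$$
and a holomorphic map $\cc\setminus E\to X$ that extends to no point of $E$.}

\sk
These two statements give Proposition B. The examples in Theorem C are classical Schottky coverings, and only their comparison with Theorem B is new. If $f$ is a covering map defined on the complement of $E$ in the sphere, then $E$ is uniformly perfect. In that case a lower bound for its dimension, of the same form as in Theorem B, is due to Sugawa [Sg]. For a general map $f$ the set $E$ need not be uniformly perfect.

\bigskip\noindent
{\bf 2. Proof of Theorem B}

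\sk
By Remark 1 above we may assume $m=1$. Put $\Lambda=\exp(2\pi^2/\ell+C_0)$, where $C_0$ is a large absolute constant, and use the setting at the end of Section 3 of Part One.

We claim that $f$ maps the boundary of every island to a contractible loop. We argue by descending induction on the level. Let $D$ be an island of level $k$, centered at $0$ say, and assume the claim for all higher levels. Suppose that $f(\partial D)$ is not contractible.

\sk
{\bf Step 1.} {\em A bounded harmonic function.} For an island $D_i$ of level $l>k$, let $D_i^*$ be the closed disc with center $x_i$ and radius $40r_l$. By (a), it misses the closures of all other islands of level $\leq l$. Two discs $D_i^*$ of the same level are disjoint. By (b), at most $2^{l-k+1}$ of those of level $l$ meet $B(0,r_{k-1}/4)$. The sum of their diameters, over all $l>k$, is less than $r_{k-1}/8$. So there is $\rho\in(r_{k-1}/8,r_{k-1}/4)$ such that the circle $|z|=\rho$ misses all of them. Put
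$$
W=B(0,\rho)\setminus\bigcup\ov{D_j}.
$$
By (3.1), the holes of $W$ are $D$ and some islands of higher level, and $f$ is holomorphic near $\ov W$.

By the induction hypothesis, the image of $\pi_1(W)$ in $\Gamma$ is generated by one element $\gamma\neq1$, which corresponds to $\partial D$. Since $X$ is compact, $\gamma$ is loxodromic, with translation length $\ell'\geq\ell$. We can realize the ball as the domain $\{\operatorname{Im}w>|\zeta|^2\}$ in such a way that
$$
\gamma(w,\zeta)=(e^{\ell'}w,\,e^{\ell'/2}\mathcal U\zeta),\qquad\mathcal U\text{ unitary}.
$$
Compose $\arg w$ with the multivalued lift of $f$. We obtain a single-valued harmonic function $h$ near $\ov W$, with $0<h<\pi$. The periods of its conjugate are, up to sign, those of $\log|w|$. So the outward flux of $h$ is $\pm\ell'$ through $|z|=\rho$, it is $\mp\ell'$ through $\partial D$, and it is zero through the other boundary circles.

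\sk
{\bf Step 2.} {\em A test function.} Let $\psi_k(z)=\phi(\log|z|)$. We take $\phi'$ equal to $0$ for $|z|\leq40r_k$ and for $|z|\geq r_{k-1}/8$, equal to $1$ for $80r_k\leq|z|\leq r_{k-1}/16$, and monotone on the two remaining intervals, with $|\phi''|\leq C$. Then
$$
\int|\Delta\psi_k|=4\pi,\qquad\psi_k(\rho)-\psi_k(0)\geq\log(\Lambda/1280),
$$
and $|\nabla\psi_k|\leq1/r_k$, $|\nabla^2\psi_k|\leq C/r_k^2$.

We now flatten this function near the small holes, one level at a time. Fix a cutoff $\chi$, equal to $1$ on $B(0,30)$ and supported in $B(0,40)$. For $l>k$ put
$$
\psi_l=\psi_{l-1}-\sum_i\chi\Bigl(\frac{z-x_i}{r_l}\Bigr)\bigl(\psi_{l-1}-\psi_{l-1}(x_i)\bigr),
$$
where the sum is over the holes of $W$ of level $l$. The process is finite; let $\psi$ be its result. The function $\psi$ is constant near each boundary circle of $W$. It equals $\psi_k$ near $\partial D$ and near $|z|=\rho$.

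Let $a_l$ and $b_l$ be the suprema of $|\nabla\psi_l|$ and $|\nabla^2\psi_l|$. The terms of each sum have disjoint supports, so $a_l\leq Ca_{l-1}$ and $b_l\leq C(b_{l-1}+a_{l-1}/r_l)$. With a larger absolute constant this gives
$$
a_l\leq\frac{C^{l-k+1}}{r_k},\qquad b_l\leq\frac{C^{l-k+1}}{r_kr_l}.
$$
The function $\psi_l-\psi_{l-1}$ is supported in at most $2^{l-k+1}$ discs of radius $40r_l$. Hence $\int|\Delta(\psi_l-\psi_{l-1})|\leq(C_2/\Lambda)^{l-k}$, with $C_2$ absolute. For $C_0$ large we conclude that
$$
\int_W|\Delta\psi|\leq4\pi+2C_2/\Lambda .
$$

\sk
{\bf Step 3.} {\em Green's formula.} The normal derivative of $\psi$ vanishes on $\partial W$. Therefore
$$
\ell\log\frac{\Lambda}{1280}\leq\Bigl|\int_{\partial W}\psi\,\frac{\partial h}{\partial n}\Bigr|
=\Bigl|\int_W\Bigl(h-\frac\pi2\Bigr)\Delta\psi\Bigr|\leq2\pi^2+\frac{\pi C_2}{\Lambda}.
$$
Insert the value of $\Lambda$, and use $e^{-2\pi^2/\ell}\leq\ell/(2\pi^2)$. We get
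$$
C_0-\log1280\leq\frac{C_2}{2\pi}\,e^{-C_0},
$$
which is false for a large absolute $C_0$. The claim is proved.

\sk
{\bf Conclusion.} A given loop in $U\setminus E$ misses the closed islands when $k_0$ is large. By the claim, its image under $f$ is contractible. So $f$ lifts to a holomorphic map from $U\setminus E$ into the ball. As $\hh^1(E)=0$, Painlev\'e's theorem extends this bounded map to $U$. By the maximum principle the extension takes its values in the open ball, and it projects to an extension of $f$. \qed

\bigskip\noindent
{\bf 3. Proof of Theorem C and of the Corollary}

\sk
Let $\Delta_0,\Delta_1,\Delta_2$ be the closed discs of radius $t<1/4$ centered at the cube roots of unity $\omega_0,\omega_1,\omega_2$. Let $\sigma_i$ be the reflection in $\partial\Delta_i$, and let $E$ be the limit set of the group generated by the $\sigma_i$. The words of even length form a Schottky group. The quotient $X$ of the complement of $E$ in the sphere by this group is the double of the closed region $P$ outside the three discs. It has genus two. Let $f$ be the projection.

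Every neighborhood of a point of $E$ contains images of $P$ under words of both parities. So $f$ maps it onto $X$, and $f$ extends to no point of $E$.

For $j\neq i$ we have $|d\sigma_i|=t^2/|z-\omega_i|^2\leq t^2$ on $\Delta_j$. Hence $E$ is covered, for every $n$, by $3\cdot2^{n-1}$ discs of diameter at most $2t^{2n-1}$. Its upper box dimension is therefore at most $\log2/\log t^{-2}$.

The three circles $\partial\Delta_i$ project bijectively onto the fixed curves of an antiholomorphic involution of $X$. These curves are geodesics, of a common length $\ell_t$, and they cut $X$ into two pairs of pants. The annulus $t^2<|z-\omega_0|<1$ misses $E$, so the Schwarz lemma gives $\ell_t\leq2\pi^2/\log t^{-2}$. Every other simple closed geodesic crosses one of the three. By the collar theorem [Bu, Theorem 4.1.1], $\ell_t$ is the length of the shortest closed geodesic when $t$ is small.

It remains to bound $\ell_t$ from below. Normalize moduli so that $\{1<|z|<R\}$ has modulus $(2\pi)^{-1}\log R$. The standard collar of $f(\partial\Delta_0)$ has modulus
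$$
\frac{\pi-2\arctan\sinh(\ell_t/2)}{\ell_t}\geq\frac\pi{\ell_t}-1 .
$$
It lifts to an annulus that separates $E\cap\Delta_0$ from the rest of $E$. Pick $p_i\in E\cap\Delta_i$ for $i=1,2$, and put $p_i'=\sigma_0(p_i)\in E\cap\Delta_0$. Then $|p_1'-p_2'|\geq ct^2$. The M\"obius map sending $p_1',p_2',p_2$ to $0,-1,\infty$ sends $p_1$ to a point $w$ with $|w|\leq Ct^{-2}$. By Teichm\"uller's theorem [A, Chapter III], an annulus separating $\{0,-1\}$ from $\{w,\infty\}$ has modulus at most $(2\pi)^{-1}\log(16(|w|+1))$. Thus
$$
2\pi^2/\ell_t\leq\log t^{-2}+C_1
$$
for an absolute constant $C_1$. Given a small $\ell$, define $t$ by $\log t^{-2}=2\pi^2/\ell-C_1$. Then $\ell_t\geq\ell$, and Theorem C follows. \qed

\sk
{\bf Proof of the Corollary.} Assume (iii). For every $\delta>0$ we have $h(r)\geq r^\delta$ when $r$ is small, so $\hh^h$-null sets are $\hh^\delta$-null. Theorem A gives (i), and (i) contains (ii).

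If (iii) fails, there are $s>0$ and $\rho_\nu\to0$ with $h(\rho_\nu)\leq\rho_\nu^s$. Take $E$ as in Theorem C, with upper box dimension less than $s$. Covering $E$ at the scales $\rho_\nu$ shows that $\hh^h(E)=0$. So (ii) fails. \qed

\begin{thebibliography}{C-R-W}

\bibitem[A]{A} L.V. Ahlfors, {\em Lectures on quasiconformal mappings}, Van Nostrand, 1966.

\bibitem[BH]{BH} {\em Brody hyperbolicity and genus-zero isoperimetric inequalities}, preprint (2026), arXiv:2612.15120.

\bibitem[Br]{Br} R. Brody, {\em Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. {\bf 235}(1978), 213--219.

\bibitem[Bu]{Bu} P. Buser, {\em Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[Ca]{Ca} L. Carleson, {\em A remark on Picard's theorem}, Bull. Amer. Math. Soc. {\bf 67}(1961), 142--144.

\bibitem[Ch]{Ch} E.M. Chirka, {\em Complex analytic sets}, Kluwer, 1989.

\bibitem[C-R-W]{CRW} R. Coifman, R. Rochberg and G. Weiss, {\em Factorization theorems for Hardy spaces in several variables}, Ann. of Math. {\bf 103}(1976), 611--635.

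\bibitem[D]{D} J. Duval, {\em Sur le lemme de Brody}, Invent. Math. {\bf 173}(2008), 305--314.

\bibitem[F-S]{FS} J. Fr\"ohlich and T. Spencer, {\em Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys. {\bf 88}(1983), 151--184.

\bibitem[G-R]{GR} X. Gong and J.-P. Rosay, {\em Differential inequalities of continuous functions and removing singularities of Rado type for J-holomorphic maps}, arXiv:0708.1726.

\bibitem[I]{I} T. Iwaniec, {\em $L^p$-theory of quasiregular mappings}, in Quasiconformal space mappings, Lecture Notes in Math. 1508, Springer, 1992, 39--64.

\bibitem[I-M]{IM} T. Iwaniec and G. Martin, {\em Quasiregular mappings in even dimensions}, Acta Math. {\bf 170}(1993), 29--81.

\bibitem[J]{J} P. J\"arvi, {\em Generalizations of Picard's theorem for Riemann surfaces}, Trans. Amer. Math. Soc. {\bf 323}(1991), 749--763.

\bibitem[K]{K} M. Kwack, {\em Generalization of the big Picard theorem}, Ann. of Math. {\bf 90}(1969), 9--22.

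\bibitem[M]{M} P. Mattila, {\em Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[MD-S]{MDS} D. McDuff and D. Salamon, {\em $J$-holomorphic curves and symplectic topology}, Amer. Math. Soc., 2004.

\bibitem[N-W]{NW} A. Nijenhuis and W. Woolf, {\em Some integration problems in almost-complex and complex manifolds}, Ann. of Math. {\bf 77}(1963), 424--489.

\bibitem[N]{N} T. Nishino, {\em Prolongements analytiques au sens de Riemann}, Bull. Soc. Math. France {\bf 107}(1979), 97--112.

\bibitem[P-S]{PS} M. P\u aun and N. Sibony, {\em Value distribution theory for parabolic Riemann surfaces}, arXiv:1403.6596.

\bibitem[Sh]{Sh} H. Shiga, {\em On the boundary behavior of holomorphic mappings of plane domains to Riemann surfaces}, J. Math. Kyoto Univ. {\bf 29}(1989), 643--651.

\bibitem[Sg]{Sg} T. Sugawa, {\em Various domain constants related to uniform perfectness}, Complex Variables Theory Appl. {\bf 36}(1998), 311--345.

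\bibitem[Su]{Su} M. Suzuki, {\em Comportement des applications holomorphes autour d'un ensemble polaire}, C. R. Acad. Sci. Paris {\bf 304}(1987), 191--194.

\bibitem[Z]{Z} W. Zhang, {\em Intersection of almost complex submanifolds}, arXiv:1707.08253.

\end{thebibliography}

\end{document}
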